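# Counting defocusing epochs: an exact shape criterion for dark energy transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

A rapid rise of the dark energy (DE) density, such as the AdS-to-dS switch of $\Lambda_{\rm s}$CDM, can produce a transient accelerating epoch before the late-time one. The deceleration parameter is known to change sign once or three times in a flat dust universe, provided one assumes that the total active gravitational mass density has at most two stationary points. We replace this assumption by a necessary and sufficient condition on the shape of the transition. Let $f$ be the slope of the normalized step. For dust and a step in redshift, there is at most one transient epoch for all parameter values if and only if $f$ rises on a single interval and $f'''\le0$ wherever $f'>0$ and $0<2ff''\le f'^2$. We derive the corresponding exact criterion for steps in $z$, $\ln a$ or $a$ in the presence of radiation, massive neutrinos and curvature. It proves the one-or-three law for the tanh, error-function and smooth-step models at every rapidity, and it allows at most one transient violation of the total null energy condition (NEC). Without a shape condition, a monotonic single-impulse switch can produce arbitrarily many epochs. For $J$ overlapping steps in $\ln a$, of error-function form or of tanh form with a common rapidity above 2, we prove the sharp bound of $2J+1$ transitions. Finally, we give the complete dust phase diagram of smooth $\Lambda_{\rm s}$CDM, in which a separate intermediate epoch requires $\eta(1+z_\dagger)>5.063\ldots$.

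## I. Introduction

In the $\Lambda_{\rm s}$CDM scenario the DE density passes from negative to positive values at a redshift $z_\dagger\sim2$ [1, 2]. Smooth versions use a hyperbolic tangent in the redshift [3] or in the scale factor [4], or an error function or polynomial step in $\ln a$ [5]. A fast enough switch produces an extra period of acceleration [5, 6], and some reconstructions of the expansion history hint at such a period [7]. To interpret these hints, one needs to know how many accelerating epochs a given profile can produce.

Akarsu, De Felice and Uzun [3] analyzed this problem with the inertial and active gravitational mass densities, $\mathcal I=\rho+p$ and $\mathcal M=\rho+3p$. They determined the signs of $\mathcal I_{\rm de}$ and $\mathcal M_{\rm de}$ near a density zero, and the range of slopes that gives acceleration with an intact total NEC at the zero. Their global result is that the deceleration parameter $q$ changes sign once or three times. It is derived for flat dust backgrounds under two hypotheses. The set $\mathcal M_{\rm de}\le0$ must be one interval (a *single impulse*), and $\mathcal M_{\rm tot}$ must have at most two stationary points. The second hypothesis concerns the very function whose zeros are counted, and Ref. [3] does not determine which profiles satisfy it.

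More recently, Akarsu, Caruana, Escamilla and Kahya [8] proved that DE produces at most one accelerating epoch if its equation of state is nondecreasing and convex in $\ln a$, or nonincreasing. Their theorem allows radiation, massive relics and curvature. It requires a positive-density component, however, and histories with two epochs lie outside its scope.

Here we treat the two-epoch problem exactly. We obtain the following results.

(i) We find a necessary and sufficient condition on the shape of a step for all histories of that shape to have at most one transient accelerating epoch. It implies the one-or-three law and a parallel law for the total NEC.

(ii) We verify the condition for all four profiles listed above, with radiation, massive neutrinos and curvature included.

(iii) We show that a single impulse alone gives no bound on the number of epochs.

(iv) For $J$ steps in $\ln a$ of the types specified in Sec. IV B, we prove the sharp bound $2J+1$. Reference [3] obtained such a count by assigning at most one window to each switch. Here that property is not assumed.

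(v) For the tanh profile of Ref. [3], we determine exactly which parameters give three transitions. The region includes windows that the slope test at $z_\dagger$ does not detect.

The comparison of a DE term with a log-convex background term comes from Ref. [8]; we apply it to the derivatives of the sources. Result (iv) uses Schoenberg's variation-diminishing theorem [9], in the spirit of Ref. [10], and the successive Gaussian deconvolution of Kalai, Moitra and Valiant [11].

Section II fixes the setting, and Sec. III proves the criterion. Section IV treats histories with more than three transitions. Section V contains the worked examples, and Sec. VI our conclusions. Massive species are treated in the Appendix.

## II. Sources first: acceleration, the total NEC, and the ordinary sector

Write $x=1+z$ and $D=x\,{\rm d}/{\rm d}x$. For a Friedmann–Lemaître–Robertson–Walker spacetime of curvature $K$ in general relativity,

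$$
\frac{\ddot a}{a}=-\frac{4\pi G}{3}\mathcal M_{\rm tot},\qquad \dot H-\frac K{a^2}=-4\pi G\,\mathcal I_{\rm tot}. \tag{1}
$$

All sectors are taken to be separately conserved, so $\mathcal I_i=D\rho_i/3$ and $\mathcal M_i=(D-2)\rho_i$. It follows that

$$
D\!\left(x^{-2}\mathcal I_{\rm tot}\right)=\tfrac13x^{-2}\,D\mathcal M_{\rm tot}. \tag{2}
$$

Thus $x^{-2}\mathcal I_{\rm tot}$ and $\mathcal M_{\rm tot}$ rise and fall on the same intervals.

An *accelerating epoch* is a connected component of $\{\mathcal M_{\rm tot}<0\}$ in $0<x<\infty$. It is *transient* if it is bounded away from $x=0$. A *transition* is a sign change of $\mathcal M_{\rm tot}$, with zero values ignored in the count. Curvature only selects the interval of $x$ that an expanding solution covers. The upper bounds below therefore hold for every $K$.

Let $A(x)$ be the active mass density of all sources other than DE, and define

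$$
B=DA,\qquad n_B=D\ln B. \tag{3}
$$

We say that this ordinary sector belongs to the class $\mathcal O(n_{\max})$ if $A\to0$ as $x\to0$, $B>0$, and $n_B$ is nondecreasing with $3\le n_B\le n_{\max}$.

A positive-density fluid with constant $w\ge0$ has $n_B=3(1+w)$. Monotonicity of $n_B$ means that $B$ is log-convex in $\ln x$, a property preserved by sums and integrals. The slope $n_B$ of a mixture is a weighted mean of the individual slopes. Hence $\mathcal O(3)$ is pure dust, while $\mathcal O(4)$ contains every mixture of dust, radiation and collisionless massive species (see the Appendix).

## III. An exact criterion on the shape of the transition

### A. The transition family and the criterion

Let $f\ge0$ be a $C^1$ function of unit integral on the real line, and put $F(u)=\int_{-\infty}^uf$. We assume that $f$ is $C^3$ on its *rising set* $\mathcal R=\{f'>0\}$. The histories of shape $f$ are

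$$
\rho_{\rm de}=\rho_+-\Delta F(u),\qquad u=\eta\,\frac{x^\gamma-1}{\gamma}+b, \tag{4}
$$

with $\Delta,\eta>0$ and $\rho_+,b$ real. The fixed exponent $\gamma$ selects the clock. The values $\gamma=1,0,-1$ give steps in $z$, $\ln a$ and $a$, where $u=\eta\ln x+b$ at $\gamma=0$. The family contains symmetric and asymmetric sign switches, as well as steps with no change of sign.

Put $\omega=Du=\eta x^\gamma$ and $\alpha=2-\gamma$. Since $D\omega=\gamma\omega$,

$$
\mathcal M_{\rm tot}=A-\Delta\omega f-2\rho_{\rm de},\qquad
D\mathcal M_{\rm tot}=B-\Delta P,\qquad
P\equiv\omega(\omega f'-\alpha f). \tag{5}
$$

On $\mathcal R$ we define three functions that depend on the shape alone:

$$
\lambda=\frac{f'}f,\qquad \kappa=\Big(\frac1\lambda\Big)',\qquad \sigma=\frac{\kappa'}\lambda=2\kappa^2-\frac{\lambda''}{\lambda^3}. \tag{6}
$$

For a constant $n$, with $\beta=n-\gamma$, we also define the comparison functions

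$$
\kappa_n(v)=\frac{(v-\alpha)(v-\beta)+\gamma v}{v^2},\qquad
\sigma_n(v)=\frac{(v-\alpha)(\beta-v)\,[(\alpha+\beta-\gamma)v-2\alpha\beta]}{v^4}. \tag{7}
$$

**Shape criterion.** *Suppose either that $-1\le\gamma\le1$ and $n_{\max}>3$, or that $\gamma=1$ and $n_{\max}=3$. Consider all histories (4) of shape $f$, together with all ordinary sectors in $\mathcal O(n_{\max})$. The following statements are equivalent.*

*(a) No history has more than one transient accelerating epoch.*

*(b) In every history, $\{D\mathcal M_{\rm tot}<0\}$ is an interval, possibly empty.*

*(c) The set $\mathcal R$ is an interval, and*

$$
\sigma(u)\ge\sigma_n(v)\quad\text{whenever}\quad u\in\mathcal R,\ \ v>\alpha,\ \ 3\le n\le n_{\max},\ \ \kappa(u)=\kappa_n(v). \tag{8}
$$

In the setting of Ref. [3], with dust and a step in redshift, Eq. (8) simplifies. Put $\theta=ff''/f'^2$. Direct differentiation gives

$$
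\kappa=1-\theta,\qquad \sigma=2\theta^2-\theta-\frac{f^2f'''}{f'^3}.
$$

Here $\alpha=1$ and $\beta=2$, so $\kappa=\kappa_3(v)$ reads $\theta=2(v-1)/v^2$. This has a solution $v>1$ exactly when $0<\theta\le1/2$, and then $\sigma_3(v)=2\theta^2-\theta$. Equation (8) therefore becomes

$$
f'''\le0\quad\text{wherever}\quad f'>0\ \text{ and }\ 0<2ff''\le f'^2. \tag{9}
$$

Both directions of the proof use one identity. Set $v=\omega\lambda$. The set $\{P>0\}$ consists of the points with $u\in\mathcal R$ and $v>\alpha$. On it,

$$
P=\omega f(v-\alpha),\qquad Dv=\gamma v-\kappa v^2,\qquad D\kappa=\sigma v .
$$

The logarithmic slope $E\equiv D\ln P=\gamma+v+Dv/(v-\alpha)$ then satisfies, for any constant $n$,

$$
E-n=\frac{v^2\,[\kappa_n(v)-\kappa]}{v-\alpha}. \tag{10}
$$

At a point where $E=n$, we have $\kappa=\kappa_n(v)$ and hence $Dv=(v-\alpha)(\beta-v)$. Also, ${\rm d}\kappa_n/{\rm d}v=[(\alpha+\beta-\gamma)v-2\alpha\beta]/v^3$. Differentiating Eq. (10) gives

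$$
DE=\frac{v^3\,[\sigma_n(v)-\sigma]}{v-\alpha}\qquad\text{at points where }E=n. \tag{11}
$$

### B. Why is the criterion sufficient?

Assume (c). We show that $\{P>0\}$ is an interval, and that on this interval $P/B$ cannot fall and then rise again.

*The set $\{P>0\}$ is an interval.* Put $\delta(u)=\gamma/\alpha-\kappa(u)$ and take $n=n_{\max}$. From Eq. (7),

$$
\kappa_n(\alpha)=\frac\gamma\alpha,\qquad \frac{{\rm d}\kappa_n}{{\rm d}v}(\alpha)=\frac{2-n-\gamma}{\alpha^2}<0,\qquad \sigma_n(\alpha)=0 .
$$

For small $\delta>0$, the equation $\kappa_n(v)=\kappa$ thus has a root with $0<v-\alpha=O(\delta)$. Equation (8) then gives constants $C_0,\delta_0>0$ such that

$$
\delta'=-\lambda\sigma\le C_0\lambda\delta\qquad\text{whenever }0<\delta<\delta_0 .
$$

By Grönwall's inequality, $\delta$ cannot pass from zero to positive values as $u$ increases. Hence $\delta>0$ on an initial part of the interval $\mathcal R$, possibly empty, and $\delta\le0$ on the rest.

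Now $P>0$ exactly where $u\in\mathcal R$ and $W\equiv\omega-\alpha/\lambda>0$. Since ${\rm d}\omega/{\rm d}u=\gamma$, we have ${\rm d}W/{\rm d}u=\alpha\delta$. So $W$ first increases and is afterwards nonincreasing, and $\{P>0\}$ is an interval.

*The ratio $P/B$ cannot fall and then rise.* On this interval, $D\ln(P/B)=E-n_B$. Suppose that $E<n_B$ at $x_1$ and $E>n_B$ at some $x_2>x_1$.

First let $n_{\max}>3$. Monotonicity of $n_B$ gives

$$
E(x_1)<n_B(x_1)\le n_B(x_2)<E(x_2).
$$

Thus $E$ climbs through a nondegenerate subinterval of $[3,n_{\max}]$, and there is a point with $E\in[3,n_{\max}]$ and $DE>0$. Taking $n$ equal to the value of $E$ at that point contradicts Eqs. (8) and (11).

Now let $\gamma=1$ and $n_{\max}=3$. Define

$$
Q\equiv(E-3)(\omega f'-f)=\omega^2f''-2(\omega f'-f),\qquad\text{so that}\qquad DQ=\omega^3f''' .
$$

Let $x_0$ be the first zero of $Q$ above $x_1$. Since $P>0$, we have $f''>0$ at $x_0$. Just below $x_0$, both $Q<0$ and $f''>0$ hold, and the mean value theorem gives a point there with $f'''>0$. At that point $0<\theta<2(v-1)/v^2\le1/2$, which contradicts Eq. (9).

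In both cases, $\{P/B>1/\Delta\}$ is an interval. By Eq. (5), this is statement (b).

*From (b) to (a).* If the interval in (b) is empty, $\mathcal M_{\rm tot}$ is nondecreasing and there is no transient epoch. Otherwise, call the interval $(x_a,x_b)$. On $(0,x_a]$ the function $\mathcal M_{\rm tot}$ is nondecreasing, so its negative set there is empty or reaches $x=0$. Above $x_a$ it falls and is then nondecreasing, so its negative set there is one interval. There is therefore at most one transient epoch, and there are at most three transitions.

*The one-or-three law.* Suppose in addition that the present DE density is positive. Then Eq. (5) gives $\mathcal M_{\rm tot}<0$ near $x=0$. Because $\mathcal R$ is an interval, the integrable function $f$ is unimodal, so $f$ and $uf$ are bounded. As $\omega=\eta+\gamma(u-b)$, the product $\omega f$ is bounded too, and $\mathcal M_{\rm tot}\to+\infty$ as $x\to\infty$. The number of transitions is therefore odd:

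$$
N_{q=0}\in\{1,3\}. \tag{12}
$$

If $q(0)<0$, the same alternative holds on $z>0$.

By Eq. (2), the argument from (b) to (a) also applies to $x^{-2}\mathcal I_{\rm tot}$. The total NEC thus fails on at most one transient interval, apart from a possible interval that extends to $x=0$.

### C. Why is it necessary?

We show that if (c) fails, some history has $\mathcal M_{\rm tot}$ with signs $+,-,+,-$ at four increasing values of $x$. Such a history has two transient epochs, so (a) fails.

*Failure of Eq. (8).* Suppose that $\kappa(u_0)=\kappa_n(v)$ and $\sigma(u_0)<\sigma_n(v)$ for some admissible $u_0$, $v$ and $n$. Fix $x_0$, and choose $\eta$ and $b$ so that $u(x_0)=u_0$ and $\omega(x_0)=v/\lambda(u_0)$. By Eqs. (10) and (11), $P/x^n$ has a strict positive local minimum at $x_0$.

Take a single fluid, $A=A_0x^n$, with $A_0$ fixed by $B(x_0)=\Delta P(x_0)$. Then $D\mathcal M_{\rm tot}<0$ in a punctured neighborhood of $x_0$. Choose $\rho_+$ so that $\mathcal M_{\rm tot}(x_0)=0$. There are then points $x_-<x_0<x_+$ with

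$$
\mathcal M_{\rm tot}(x_-)>0>\mathcal M_{\rm tot}(x_+).
$$

Now increase $A_0$ slightly and readjust $\rho_+$ to keep the zero at $x_0$. The signs at $x_\pm$ persist, while $D\mathcal M_{\rm tot}(x_0)$ becomes positive. This gives the required pattern.

*A disconnected rising set.* Let $u_0$ be the left endpoint of a component of $\mathcal R$ that has another component to its left. Then $f'(u_0)=0$. Fix $x_0$, $\Delta$ and $\rho_+$, keep $u(x_0)=u_0$, and let $\omega_0\equiv\omega(x_0)\to\infty$. Take dust with $A(x_0)=\Delta\omega_0\ell+2\rho_{\rm de}(x_0)$, where $\ell>0$ is a constant. At fixed $u$ we have $x\to x_0$, so

$$
\frac{\mathcal M_{\rm tot}}{\Delta\omega_0}\to\ell-f(u). \tag{13}
$$

If $f(u_0)=0$, pick a point of $\mathcal R$ on each side of $u_0$, and choose $\ell$ below both values of $f$. Integrability gives a point further to the left with $f<\ell$. These three points and $u_0$ give the pattern for large $\omega_0$.

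If $f(u_0)>0$, choose $\ell=f(u_0)$. Then $\mathcal M_{\rm tot}(x_0)=0$, and $D\mathcal M_{\rm tot}(x_0)>0$ because $P(x_0)<0$. Equation (13) gives a positive value at a point $u<u_0$ where $f<\ell$. It gives a negative value at a point of the component that begins at $u_0$. The pattern follows again, and the criterion is proved.

Since $\rho_{\rm de}$ is bounded, a sufficiently open geometry has $H^2>0$ over the range used in each construction. The two transient epochs therefore occur on an expanding solution.

## IV. Histories with more than three transitions

### A. One impulse, arbitrarily many epochs

A shape condition is needed even for flat sign-switching dust histories with a simple zero and a single impulse.

Let $\rho_{\rm m}=mx^3$ and $\rho_{\rm de}=\int_x^3g$, where $g$ is smooth and positive with $(\ln g)''<0$. For $x\ge2.7$, take

$$
g=3m\,x(x-2)\,e^{-V(x)}. \tag{14}
$$

Here $V$ is smooth and convex, vanishes for $x\le3.3$, and has $V'>0$ beyond. For $x<2.7$, use any smooth extension with $(\ln g)''<0$. The density has a simple zero at $z_\dagger=2$, and the history has the following properties.

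*The total NEC holds strictly for $z\ge0$.* We need $g<3mx^2$ for $x\ge1$. This is clear for $x\ge2.7$. Below that point, concavity gives $g\le5.67\,m\,e^{-1.7(2.7-x)}$. This bound is less than $3m(1.4)^2$ on $[1.4,2.7]$, and less than $m$ on $[1,1.4]$. It also follows that $\rho_{\rm tot}>0$ everywhere.

*The expansion accelerates today.* Indeed, $\mathcal M_{\rm tot}(1)<m-2\rho_{\rm de}(2.7)=m-4.374\,m<0$.

*There is a single impulse.* For $x\le3$, we have $\mathcal M_{\rm de}=-xg-2\rho_{\rm de}<0$. For $x\ge3$,

$$
\frac{{\rm d}\mathcal M_{\rm de}}{{\rm d}x}=g\left[xV'-\frac{x}{x-2}\right].
$$

The bracket increases from a negative value to $+\infty$. So $\mathcal M_{\rm de}$ falls, and then rises to the limit $-2\rho_{\rm de}(\infty)>0$. It has exactly one zero.

On $[2.7,3.3]$, however, $\rho_{\rm tot}=3mx^2$ and $\mathcal M_{\rm tot}=0$. Add $\epsilon x^2\varphi(x)$ to $\rho_{\rm de}$, with $\varphi$ smooth and compactly supported in $(2.7,2.9)$. On that interval,

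$$
\mathcal M_{\rm tot}=\epsilon x^3\varphi'(x). \tag{15}
$$

We may choose $\varphi'$ with as many sign changes as we like. For small $\epsilon$, all the strict inequalities above persist, including $g>0$ and $(\ln g)''<0$. The number of transitions is therefore unbounded in this class. In particular, the stationary-point hypothesis of Ref. [3] does not follow from its single-impulse hypothesis.

### B. How many transitions can overlapping steps produce?

Put $N=\ln x$, and consider dust and radiation together with

$$
\rho_{\rm de}=\rho_+-\sum_{j=1}^J\Delta_jF[\eta_j(N-N_j)]. \tag{16}
$$

The positions $N_j$ are arbitrary, and the amplitudes $\Delta_j$ may have either sign. We prove that

$$
N_{q=0}\le2J+1 \tag{17}
$$

in two cases. In the first, $F=(1+\tanh u)/2$ and the steps share a rapidity $\eta>2$; without radiation, $\eta>3/2$ suffices. In the second, $F=(1+\operatorname{erf}u)/2$ and the rapidities $\eta_j>0$ are arbitrary.

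With $k_j(N)=\eta_jf(\eta_jN)$, we have

$$
D\mathcal M_{\rm tot}=3\rho_{\rm m0}e^{3N}+8\rho_{\rm r0}e^{4N}-\sum_j\Delta_j\,(k_j'-2k_j)(N-N_j). \tag{18}
$$

By the mean value theorem, it is enough to show that Eq. (18) has at most $2J$ sign changes.

We use Schoenberg's theorem [9] in the following form. Let $k$ be a probability density whose two-sided Laplace transform $\hat k$ satisfies

$$
1/\hat k(s)=e^{-c_2s^2+c_1s}\prod_i(1+a_is)e^{-a_is},
$$

with real constants, $c_2\ge0$ and $\sum a_i^2<\infty$. Then, for bounded piecewise continuous $\phi$, the convolution $k*\phi$ has no more sign changes than $\phi$. Gaussians are of this type. So is $k=(\eta/2)\operatorname{sech}^2\eta N$, for which $1/\hat k(s)=\sin(\pi s/2\eta)/(\pi s/2\eta)$ on $|s|<2\eta$.

*Insertion rule.* Let $k$ be one of these two kernels. Let $\phi$ be continuous, with at most $L$ sign changes and with $k*|\phi|$ finite. Then, for real $d_j$,

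$$
k*\phi+\sum_{j=1}^rd_j\,(k'-2k)(N-N_j) \tag{19}
$$

has at most $L+2r$ sign changes.

To prove this, merge terms with equal $N_j$ and set $\phi$ to zero outside $[-1/\epsilon,1/\epsilon]$. Then replace $\phi$ by $d_j(\epsilon^{-2}-\epsilon^{-1})$ on $[N_j-\epsilon,N_j)$ and by $-d_j(\epsilon^{-2}+\epsilon^{-1})$ on $[N_j,N_j+\epsilon)$. Each replacement inserts an adjacent pair of opposite signs, which adds at most two sign changes. Convolution with $k$ adds none. As $\epsilon\to0$, the convolution converges pointwise to (19), and a pointwise limit cannot have more sign changes.

*Tanh steps.* Since $k*e^{nN}=\hat k(n)e^{nN}$ for $0<n<2\eta$, the first two terms of Eq. (18) equal $k*\phi$ with $\phi>0$. The insertion rule with $L=0$ and $r=J$ gives the claim.

*Error-function steps.* Let $\mathcal G_t$ be the centered Gaussian of variance $t$, so that $k_j=\mathcal G_{\tau_j}$ with $\tau_j=1/(2\eta_j^2)$. List the distinct variances as $t_1>\dots>t_h$, and set $t_{h+1}=0$. Let $B_t$ be the sum of the first two terms of Eq. (18), with each $e^{nN}$ multiplied by $e^{-n^2t/2}$. Start from $\phi_0=B_{t_1}>0$, and define

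$$
\phi_i=\mathcal G_{t_i-t_{i+1}}*\phi_{i-1}-\sum_{j:\,\tau_j=t_i}\Delta_j\,(D-2)\,\mathcal G_{t_i-t_{i+1}}(N-N_j).
$$

Variances add under convolution, so $\phi_h=D\mathcal M_{\rm tot}$. By the insertion rule, each of the $J$ steps has added at most two sign changes. This proves Eq. (17).

*Sharpness.* Take $\rho_+>0$, all $\Delta_j>0$, and $N_1<\dots<N_J$ with $A(e^{N_1})>2\rho_+$. As the rapidities tend to infinity, $\mathcal M_{\rm tot}\to-\infty$ at each $N_j$. At fixed points just below $N_1$, between the steps and above $N_J$, its limit is at least $A-2\rho_+>0$. It is also negative near $x=0$. This gives $2J+1$ transitions.

## V. Worked examples

### A. The profiles in use

Two simple tests imply Eq. (8).

*Steps in redshift, with an ordinary sector in $\mathcal O(4)$.* Here $\alpha=1$ and $2\le\beta\le3$. For $v>1$,

$$
\kappa_n=1-\frac{\beta(v-1)}{v^2}\in\Big[\frac14,1\Big),\qquad \sigma_n=(1-\kappa_n)\frac{(\beta-v)(v-2)}{v^2}.
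$$

The last fraction is positive only for $2<v<\beta$. There it is at most $(3-v)(v-2)/v^2\le1/24$, because $v^2-24(3-v)(v-2)=(5v-12)^2$. Hence $\sigma_n\le1/32$, and it suffices that

$$
\sigma\ge\tfrac1{32}\quad\text{wherever }\kappa\ge\tfrac14. \tag{20}
$$

By Eq. (6), this holds if $\lambda''\le0$ at the points of $\mathcal R$ where $\lambda'<0$.

*Steps with $-1\le\gamma\le0$, for any $n_{\max}$.* If $\kappa=\kappa_n(v)\ge0$, then $(v-\alpha)(v-\beta)=\kappa v^2-\gamma v\ge0$, so $v\ge\beta$. The square bracket in Eq. (7) is then at least $\beta(n-2-\gamma)>0$, and $\sigma_n\le0$. It therefore suffices that $\kappa\ge0$ and $\sigma\ge0$, that is,

$$
f/f'\ \text{ is nondecreasing and convex on }\mathcal R. \tag{21}
$$

Each of the following shapes has a connected rising set.

For the tanh step, $\lambda=2s$ with $s=-\tanh u\in(0,1)$. This gives $\kappa=(1-s^2)/(2s^2)$ and $\sigma=\kappa+2\kappa^2$. For the error function, $\lambda=-2u$, so $\kappa>0$ and $\sigma=2\kappa^2$. Both shapes pass both tests.

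The polynomial step of Ref. [5] has $f=105u^4(1-u)^2$ on $[0,1]$ and $\mathcal R=(0,2/3)$. It passes Eq. (21), since

$$
\frac f{f'}=\frac u6-\frac1{18}+\frac{1}{9(2-3u)} .
$$

The shapes $f\propto(1+u^2)^{-\nu}$ with $\nu>1/2$ include the arctangent step. On $\mathcal R$ they have $\lambda'<0$ only for $-1<u<0$. There $\lambda''=4\nu u(3-u^2)/(1+u^2)^3<0$, so they pass Eq. (20).

**Table I.** Profiles that obey the one-or-three law whenever the present DE density is positive. The rapidity, position, plateau heights and curvature are otherwise arbitrary.

| Shape | Clock | Ordinary sector |
|---|---|---|
| tanh [3], error function, arctangent | $z$ | $\mathcal O(4)$ |
| tanh [4], error function | $a$ | $\mathcal O(n_{\max})$, any $n_{\max}$ |
| error function [5], polynomial step [5], tanh | $\ln a$ | $\mathcal O(n_{\max})$, any $n_{\max}$ |

Some restriction on the matter content is necessary in the first row. For a stiff fluid, take $n=6$, $\gamma=1$ and $v=4$. Then $\kappa_n=1/16$ and $\sigma_n=15/128$, whereas the tanh step has $\sigma=9/128$ at $\kappa=1/16$. With a stiff fluid, a tanh step in $z$ can therefore produce two transient epochs. A tanh step in $a$ cannot.

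### B. The phase diagram of smooth $\Lambda_{\rm s}$CDM

Consider dust together with the profile of Ref. [3], $\rho_{\rm de}=\rho_+\tanh[\eta(z_\dagger-z)]$. On $z>-1$, the count depends on only two numbers:

$$
c=\eta(1+z_\dagger),\qquad \mu=\rho_{\rm m}(z_\dagger)/\rho_+ .
$$

With $y=\eta x$ and $s=\tanh(c-y)$,

$$
\frac{\mathcal M_{\rm tot}}{\rho_+}=\frac{y^3}{c^3}\,[\mu-\Gamma(y)],\qquad \Gamma=\frac{c^3\,T}{y^3},\qquad T=y(1-s^2)+2s. \tag{22}
$$

We have $\Gamma\to+\infty$ as $y\to0$, and ${\rm d}T/{\rm d}y=(1-s^2)(2ys-1)$. For $y\ge c$ this derivative is negative. In that range $\Gamma$ decreases strictly to zero and then stays negative.

For $y<c$, the sign of ${\rm d}\Gamma/{\rm d}y$ is that of $(1-s^2)(sy^2-2y)-3s$. It is positive exactly when $y>Y(s)$, or equivalently $c>C(s)$, where

$$
Y=\frac{1+r}s,\qquad C=Y+\operatorname{artanh}s,\qquad r=\sqrt{\frac{1+2s^2}{1-s^2}} . \tag{23}
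$$

The function $C$ diverges at both ends of $0<s<1$, while $r$ increases from $1$ to $\infty$. Using $s^2=(r^2-1)/(r^2+2)$, one finds

$$
\frac{{\rm d}C}{{\rm d}s}=\frac{(r^2+2)(r^3-2r-2)}{3r(r-1)} .
$$

Hence $C$ has a single minimum, at the real root $r_*\simeq1.7693$ of $r^3-2r-2=0$. There $s_*\simeq0.6444$, and

$$
c_*=\frac{1+r_*}{s_*}+\operatorname{artanh}s_*\simeq5.063. \tag{24}
$$

For $c\le c_*$, the positive part of $\Gamma$ is strictly decreasing, and there is one transition for every $\mu$.

For $c>c_*$, the equation $C(s)=c$ has two roots $s_+<s_*<s_-$. They give the only local maximum and the only local minimum of the positive part of $\Gamma$, with the respective values

$$
\mu_\pm(c)=\frac{c^3\left[Y(s_\pm)(1-s_\pm^2)+2s_\pm\right]}{Y(s_\pm)^3}. \tag{25}
$$

The phase diagram is therefore

$$
N_{q=0}=3\quad\Longleftrightarrow\quad c>c_*\ \text{ and }\ \mu_-(c)<\mu<\mu_+(c), \tag{26}
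$$

with one transition in all other cases. At $\mu=\mu_+$ the intermediate window shrinks to a point. At $\mu=\mu_-$ it meets the late-time epoch.

Since $\Gamma(c)=c$, the slope test of Ref. [3] for acceleration at the crossing reads $\mu<c$. This condition is neither sufficient nor necessary for a separate window. It can hold with $c\le c_*$, where there is only one transition. Conversely, $\mu_+>c$, because $\Gamma$ decreases between its local maximum and $y=c$. For every $c>c_*$, the nonempty range $\max(c,\mu_-)<\mu<\mu_+$ thus gives a window that opens only after the density has become positive.

As an example, take the flat background of Ref. [3], with $\Omega_{\rm m0}=0.3$ and $z_\dagger=2$, and set $\eta=3.8$. Then $\mu=(81/7)\tanh7.6\simeq11.57$. Equation (22) gives $\Gamma=11.4$ at $z=2$, $\Gamma\simeq11.77$ at $z=1.95$, and $\Gamma\simeq4.7$ at $z=1.5$. The expansion decelerates at the crossing, and yet a separate accelerating window follows it.

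The total NEC can be treated in the same way. It fails exactly where

$$
\frac{c^3(1-s^2)}{3y^2}>\mu .
$$

The left side tends to $+\infty$ as $y\to0$ and to zero as $y\to\infty$. It increases exactly where $sy>1$, that is, where $s>0$ and $c>s^{-1}+\operatorname{artanh}s$. The last function has a single minimum, at $s=1/\sqrt2$. Hence $\mathcal I_{\rm tot}$ changes sign three times if and only if

$$
c>\sqrt2+\ln(1+\sqrt2)\quad\text{and}\quad \tfrac13c^3s_2^2(1-s_2^2)<\mu<\tfrac13c^3s_1^2(1-s_1^2), \tag{27}
$$

where $s_1<s_2$ solve $s^{-1}+\operatorname{artanh}s=c$. The upper limit exceeds the value $c/3$ that the test at the crossing gives. The total NEC can therefore hold at $z_\dagger$ and fail shortly afterwards.

## VI. Conclusions

Whether a family of DE steps can produce more than one transient accelerating epoch is decided by the rising side of its slope $f$. The exact condition is that this side be connected and obey Eq. (8), which reduces to Eq. (9) for dust and a step in redshift. The profiles in Table I satisfy the condition, so their one-or-three law needs no assumption on the stationary points of the total source. For dust and the tanh step in redshift, Eq. (26) determines which of the two alternatives occurs.

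This matters for inference. A fit with one of these profiles can never return two transient epochs, whatever the data. Section IV A shows that an equally smooth, monotonic switch can return any number. The absence of further windows in such a fit is therefore a property of the parametrization.

The scope of the results is as follows. The necessity of Eq. (8) refers to the full family (4), in which the plateau $\rho_+$ is free; a subfamily with fixed plateaus may obey the law under weaker conditions. The bound (17) is proved for steps in $\ln a$, and it does not cover tanh steps of unequal rapidity. All statements concern separately conserved backgrounds and leave the stability of perturbations to the underlying theory.

## Appendix: Collisionless massive species

For particles of mass $m$ and comoving momentum $k$, the contribution to $\rho+3p$ is proportional to $x^3(m^2+2k^2x^2)/\sqrt{m^2+k^2x^2}$. Put $t=k^2x^2/m^2$, so that $D=2t\,{\rm d}/{\rm d}t$. Up to a common positive constant,

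$$
A=\frac{t^{3/2}(1+2t)}{(1+t)^{1/2}},\qquad B=\frac{t^{3/2}(3+12t+8t^2)}{(1+t)^{3/2}} .
$$

It follows that

$$
n_B=4-\frac{3}{(1+t)(3+12t+8t^2)},
$$

which increases from 3 to 4. Integration over a nonnegative momentum distribution of finite energy preserves both this range and the log-convexity of $B$. Any such species therefore belongs to $\mathcal O(4)$. The corresponding property of $A$ is given in Ref. [8].

## References

[1] Ö. Akarsu, J. D. Barrow, L. A. Escamilla, and J. A. Vazquez, Graduated dark energy: Observational hints of a spontaneous sign switch in the cosmological constant, Phys. Rev. D **101**, 063528 (2020), arXiv:1912.08751.

[2] Ö. Akarsu, S. Kumar, E. Özülker, and J. A. Vazquez, Relaxing cosmological tensions with a sign switching cosmological constant, Phys. Rev. D **104**, 123512 (2021), arXiv:2108.09239.

[3] Ö. Akarsu, A. De Felice, and N. M. Uzun, Defocusing dark energy: Raychaudhuri diagnostics beyond $w<-1/3$ and the phantom divide (2026), arXiv:2607.18008.

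[4] E. A. Paraskevas, A. Çam, L. Perivolaropoulos, and Ö. Akarsu, Transition dynamics in the $\Lambda_{\rm s}$CDM model: Implications for bound cosmic structures, Phys. Rev. D **109**, 103522 (2024), arXiv:2402.05908.

[5] M. Bouhmadi-López and B. Ibarra-Uriondo, Cosmographic analysis of sign-switching dark energy, Phys. Rev. D **112**, 063559 (2025), arXiv:2506.12139.

[6] Ö. Akarsu, A. De Felice, E. Di Valentino, S. Kumar, R. C. Nunes, E. Özülker, J. A. Vazquez, and A. Yadav, $\Lambda_{\rm s}$CDM cosmology from a type-II minimally modified gravity, Mon. Not. Roy. Astron. Soc. **546**, staf2276 (2026), arXiv:2402.07716.

[7] Ö. Akarsu, M. Caruana, K. F. Dialektopoulos, L. A. Escamilla, E. O. Kahya, and J. Levi Said, Hints of sign-changing scalar field energy density and a transient acceleration phase at $z\sim2$ from model-agnostic reconstructions (2026), arXiv:2602.08928.

[8] Ö. Akarsu, M. Caruana, L. A. Escamilla, and E. O. Kahya, CPL dark energy: exact pressure-density relation and limits on cosmic acceleration (2026), arXiv:2611.31283.

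[9] I. J. Schoenberg, On Pólya frequency functions II, Acta Sci. Math. (Szeged) **12**, 97 (1950); On Pólya frequency functions I, J. Analyse Math. **1**, 331 (1951).

[10] S. Nahmias and F. Proschan, Sign changes in linear combinations of derivatives and convolutions of Pólya frequency functions, Int. J. Math. Math. Sci. **2**, 91 (1979).

[11] A. T. Kalai, A. Moitra, and G. Valiant, Efficiently learning mixtures of two Gaussians, in *Proceedings of the 42nd ACM Symposium on Theory of Computing* (2010), p. 553.
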